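# A short proof of the Dieuleveut–Bach bound for averaged kernel least-mean-squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least-squares regression in a reproducing kernel Hilbert space by one pass of unregularized stochastic gradient descent with averaging. Dieuleveut and Bach bounded the excess risk of this method under source and capacity conditions, and deduced optimal rates. We derive their bound from two elementary lemmas: a scalar martingale computation and the classical one-step descent inequality. No perturbation series, covariance recursion or operator-monotonicity argument is needed. The proof covers every smoothness exponent, allows misspecification and targets outside the space, and gives slightly better constants.

**Keywords:** reproducing kernel Hilbert space, stochastic approximation, least-mean-squares.

## 1. Introduction

Kernel methods reduce non-parametric regression to linear regression in a Hilbert space. For ridge regression, optimal rates are known in terms of the eigenvalue decay of the covariance operator and the smoothness of the target [3]. Stochastic approximation is a cheaper alternative that visits each observation once [11]. Extending a finite-dimensional result of Bach and Moulines [2], Dieuleveut and Bach [4] showed that averaging with large step-sizes attains the same rates over a wide range of parameters.

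The difficulty in their theorem is that each iteration multiplies the error by a random operator. In [4], this is handled by an infinite hierarchy of auxiliary recursions and, for smooth targets, by inverting a linear map on operators. Later analyses are shorter or sharper, but they assume more about the inputs [6, 8, 12, 13] or change the algorithm [5, 7, 9].

This paper contributes the following.

- We bound the variance of the averaged iterate by the cumulative squared prediction error, weighted by one explicit function of the input (Lemma 2).
- We control this weighted error with the descent inequality alone (Lemma 1). The value of an iterate at a point $x$ is computed by running the algorithm backwards in time from the function $K_x$, and the descent inequality holds in both directions.
- We obtain a bound valid for every spectrum and every target (Theorem 2). The main theorem of [4] follows from it by scalar inequalities (Theorem 1).

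Section 4 compares the argument with earlier ones. The full proof of both theorems is in Appendix A. Appendix B, which is not needed for them, treats decreasing step-sizes.

## 2. Learning with kernels

### 2.1. Covariance operator

Let $\mathcal H$ be a reproducing kernel Hilbert space on a measurable space $\mathcal X$, with kernel $K$. Write $K_x=K(x,\cdot)$, so that $f(x)=\langle f,K_x\rangle_{\mathcal H}$.

**(A1)** $\mathcal H$ is separable and $x\mapsto K_x$ is measurable. The observations $(x_k,y_k)$ are independent copies of $(X,Y)$, and $\mathbb E K(X,X)$ and $\mathbb EY^2$ are finite.

Norms and inner products without a subscript are those of $L^2(\rho_X)$, where $\rho_X$ is the law of $X$. The covariance operator $\Sigma=\mathbb E[K_X\otimes K_X]$ is positive and trace-class on $\mathcal H$, and $\langle f,\Sigma g\rangle_{\mathcal H}=\langle f,g\rangle$.

Let $\mu_1\ge\mu_2\ge\cdots$ be its nonzero eigenvalues, with eigenfunctions $\phi_j\in\mathcal H$ orthonormal in $L^2$. Functions in $\ker\Sigma$ vanish almost surely, so $(\phi_j)$ is a basis of the closure of $\mathcal H$ in $L^2$. The family $(\sqrt{\mu_j}\phi_j)$ is orthonormal in $\mathcal H$. The reproducing property and Bessel's inequality give
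$$
\langle K_x,\phi_j\rangle=\mu_j\phi_j(x),\qquad \sum_j\mu_j\phi_j(x)^2\le K(x,x). \tag{1}
$$

### 2.2. Minimization problem

Let $g_{\mathcal H}=\sum_j\nu_j\phi_j$ be the projection of $\mathbb E[Y\mid X=\cdot\,]$ on the closure of $\mathcal H$. It need not belong to $\mathcal H$. The residual $\varepsilon=Y-g_{\mathcal H}(X)$ satisfies
$$
\mathbb E[\varepsilon f(X)]=0\qquad\text{for all } f\in\mathcal H, \tag{2}
$$
so the excess risk of $g\in\mathcal H$ is $\|g-g_{\mathcal H}\|^2$. We do not assume that $\mathbb E[\varepsilon\mid X]=0$.

### 2.3. Assumptions

**(A2)** For all $f\in\mathcal H$,
$$
\mathbb E[K(X,X)f(X)^2]\le R^2\|f\|^2,\qquad \mathbb E[\varepsilon^2f(X)^2]\le\sigma^2\|f\|^2 .
$$

**(A3)** $\mu_j\le s^2j^{-\alpha}$ for some $\alpha\ge1$.

**(A4)** For some $r\ge0$, the quantity $\|T^{-r}g_{\mathcal H}\|^2:=\sum_j\nu_j^2\mu_j^{-2r}$ is finite.

Here $T$ stands for the extension of $\Sigma$ to $L^2$. Conditions (A1–2) are the weakest setting of [4], where they appear as (A1'), (A2'), (A5) and (A6'). The first inequality in (A2) holds for any kernel bounded by $R^2$. It implies $\mu_j\le R^2$, since (1) gives
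$$1\le \mathbb E\phi_j(X)^4\le\mu_j^{-1}\mathbb E[K(X,X)\phi_j(X)^2]\le R^2/\mu_j.$$

## 3. Averaged stochastic approximation

Starting from $g_0=0$, the algorithm computes
$$
\ell_k=y_k-g_{k-1}(x_k),\qquad g_k=g_{k-1}+\gamma\,\ell_kK_{x_k},\qquad \bar g_n=\frac1{n+1}\sum_{k=0}^ng_k .
$$

### 3.1. Main results (finite horizon)

The step-size $\gamma$ is constant, but may depend on $n\ge1$.

**Theorem 1 (Source and capacity conditions).** *Assume (A1–4) and $\gamma R^2\le1/4$. Let $q=(R^{2\alpha}\gamma^{1+\alpha}ns^2)^{(2r-1)/\alpha}$ if $r\ge1/2$, and $q=0$ otherwise. Then*
$$
\mathbb E\|\bar g_n-g_{\mathcal H}\|^2\le\frac{4\sigma^2}{n}(s^2\gamma n)^{1/\alpha}+(3+4q)\frac{\|T^{-r}g_{\mathcal H}\|^2}{\gamma^{2r}n^{2\min\{r,1\}}}.
$$

Theorem 2 of [4] is this statement with the larger factors $1+(s^2\gamma n)^{1/\alpha}$ and $4+4q$.

We deduce Theorem 1 from a bound that needs neither (A3) nor (A4). Set
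$$
\kappa=\gamma R^2,\qquad t_j=\gamma n\mu_j,\qquad d=\sum_j\min\{1,t_j\}^2 .
$$

**Theorem 2 (Arbitrary spectrum and target).** *Assume (A1–2) and $\kappa\le1$. With $C=(3+2\kappa)/(2-\kappa)$,*
$$
\mathbb E\|\bar g_n-g_{\mathcal H}\|^2\le C\,\frac{\sigma^2d}{n}+\sum_j\nu_j^2\Big[\min\{1,t_j^{-2}\}+C\min\{1,\ t_j^{-1},\ \kappa d\,t_j^{-2}\}\Big].
$$
*In particular, $C\le2$ when $\kappa\le1/4$.*

Some comments are in order.

- **The three terms.** They measure the noise, the bias of deterministic gradient descent, and the fluctuation caused by sampling the inputs. The last one produces $q$.
- **Rates.** For $\frac{\alpha-1}{2\alpha}<r\le1$, take $\gamma$ proportional to $n^{-1+\alpha/(2\alpha r+1)}$. Then $q$ stays bounded, and Theorem 1 gives the rate $n^{-2\alpha r/(2\alpha r+1)}$ of [4].
- **Consistency.** For fixed $\gamma\le1/R^2$, we have $d/n\le\sum_j\min\{1/n,\gamma\mu_j\}$. The bound of Theorem 2 therefore tends to zero by dominated convergence, which recovers Theorem 1 of [4].

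### 3.2. Online setting

The same argument applies to non-increasing step-sizes $\gamma_k$. Define $t_j$ and $d$ with $\gamma=\gamma_n$, and put
$$\beta=\frac1{n\gamma_n}\sum_{k=1}^n\gamma_k,\qquad \omega=\frac1{(n\gamma_n)^2}\sum_{k=1}^n\gamma_k^2.$$

**Proposition 3 (Decreasing step-sizes).** *Assume (A1), (A2), (A4) with $r\le1$, and $\gamma_1R^2\le1$. Then*
$$
\mathbb E\|\bar g_n-g_{\mathcal H}\|^2\le\tau^2d\,\omega+5\beta\,\frac{\|T^{-r}g_{\mathcal H}\|^2}{(n\gamma_n)^{2r}},
$$
*where $\tau^2=4\sigma^2$ if $r\le1/2$, and $\tau^2=3\sigma^2+3R^2\|T^{-1/2}g_{\mathcal H}\|^2$ otherwise.*

Take $\gamma_k=\gamma_0k^{-\zeta}$ with $\zeta<1$. Then $\beta\le1/(1-\zeta)$, while $\omega=O(1/n)$ for $\zeta<1/2$ and $\omega=O((n\gamma_n)^{-2})$ for $\zeta>1/2$. Under (A3), $d\le2(s^2n\gamma_n)^{1/\alpha}$ (see Section A.4).

These are the rates of the online result [4, Theorem 3], except that for $r>1/2$ a term depending on the target is added to $\sigma^2$. Appendix B shows that at $r=1$ some such term is necessary.

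## 4. Links with earlier proofs

### 4.1. The original argument

The table shows what replaces each part of the proof in [4].

| Source of error | In [4] | Here |
|---|---|---|
| Noise | Infinite sequence of semi-stochastic recursions, induction on their covariances, remainder estimate | Lemma 1, backwards in time |
| Smooth target | Inversion of a Lyapunov-type map on operators, operator-monotone interpolation | Lemma 1, backwards in time |
| Rough target | Auxiliary recursion and a separate stability lemma | Lemma 1, forwards in time |

The treatment of smooth targets in [4] also passes through $\operatorname{tr}\Sigma^{1/\alpha}$, which (A3) does not make finite. We do not use this quantity.

### 4.2. Later simplifications

Jain et al. [6] give a short proof for strongly convex problems in finite dimension, based on the stationary covariance of the iterates. Zou et al. [13] obtain bounds in terms of the whole spectrum. Their bias analysis assumes a fourth-moment (hypercontractivity) inequality that is stronger than the first half of (A2), and so does the refinement by Zhao, Li and Gu [12]. Meterez et al. [8] reduce the analysis of [13] to a recursion on diagonals, worked out for Gaussian inputs.

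Under (A2), dimension-free bounds are known for variants of the algorithm: with regularization [5], with tail averaging [9], and with an initial regularized phase [7]. The bounds of [5] and [7] contain analogues of the last term of Theorem 2. None of the results in this subsection gives Theorem 1 as stated.

### 4.3. Origin of the ingredients

- The martingale expansion around the mean recursion goes back to Polyak and Juditsky [10]. Ying and Pontil [11] used it for the last iterate of kernel methods.
- Lemma 1 is the classical descent inequality, as in [2]. Its refinement by the last term appears in [8, 13].
- Inequality (6) below is a covariance bound of the kind proved by series expansions in [2, 4, 6]. Backward products applied to a test vector also appear in [1].
- Splitting the target into two spectral parts is the usual device of real interpolation.

What we add is the way these are combined. Under hypercontractivity, the sensitivity of the output to one observation can be summarized by a number, as in [12]. We keep it as a function of the input. Its mean and a pointwise bound are then enough, and the required pointwise estimates on the iterates follow from time reversal.

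## 5. Conclusion

The bound of Dieuleveut and Bach follows from the orthogonality of martingale increments and one telescoping inequality. Self-adjointness of the random updates is what lets that inequality serve in both directions of time. It would be interesting to find a similar argument for accelerated methods, whose updates are not self-adjoint.

## Appendix A. Proofs (finite horizon)

### A.1. Preliminary remarks

**Notation.** Put $b=1/(2-\kappa)$, $\varepsilon_k=y_k-g_{\mathcal H}(x_k)$, and
$$
P_k=I-\gamma K_{x_k}\otimes K_{x_k},\qquad M_k=P_k\cdots P_1,\qquad M_0=I .
$$
The $P_k$ are independent, identically distributed and self-adjoint on $\mathcal H$. Hence any product of $k$ distinct factors, in any order, has the law of $M_k$.

**The weight.** Let
$$
F(x)=\sum_j\min\{1,t_j\}^2\phi_j(x)^2 .
$$
Applying (A2) to each $\phi_j$, and using (1) with $\min\{1,t\}^2\le t$, we get
$$
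\mathbb E[\varepsilon^2F(X)]\le\sigma^2d,\qquad \mathbb E[K(X,X)F(X)]\le R^2d,\qquad F(x)\le\gamma nK(x,x). \tag{3}
$$

**Reduction to $g_{\mathcal H}\in\mathcal H$.** It suffices to prove Theorem 2 when only finitely many $\nu_j$ are nonzero. Indeed, replace $y_k$ by $g^{(m)}(x_k)+\varepsilon_k$, where $g^{(m)}=\sum_{j\le m}\nu_j\phi_j$. The new problem has target $g^{(m)}$ and the same inputs and residual, so its bound is no larger. Given the inputs, $\bar g_n$ is linear in $(y_1,\dots,y_n)$. The new error therefore converges in probability to the original one as $m\to\infty$, and Fatou's lemma applies.

### A.2. Two lemmas

**Lemma 1 (Descent).** *For $f\in\mathcal H$ and $m\ge1$,*
$$
\sum_{k=0}^{m-1}\mathbb E\|M_kf\|^2\le\frac b\gamma\Big(\|f\|_{\mathcal H}^2-\|(I-\gamma\Sigma)^mf\|_{\mathcal H}^2\Big).
$$

*Proof.* For a fixed $f$, (A2) gives
$$
\mathbb E\|P_kf\|_{\mathcal H}^2=\|f\|_{\mathcal H}^2-2\gamma\|f\|^2+\gamma^2\,\mathbb E[K(X,X)f(X)^2]\le\|f\|_{\mathcal H}^2-\frac\gamma b\|f\|^2 . \tag{4}
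$$
Apply this to $M_{k-1}f$, which is independent of $P_k$, and sum over $k\le m$. Finally, Jensen's inequality gives $\mathbb E\|M_mf\|_{\mathcal H}^2\ge\|(I-\gamma\Sigma)^mf\|_{\mathcal H}^2$. ∎

For real random variables $Z=(Z_1,\dots,Z_n)$, define the seminorm $N$ by
$$
N(Z)^2=\frac1{n^2}\sum_{k=1}^n\mathbb E[Z_k^2F(x_k)] .
$$

**Lemma 2 (Weighted prediction error).** *We have*
$$
\mathbb E\|\bar g_n-g_{\mathcal H}\|^2\le\sum_j\nu_j^2\min\{1,t_j^{-2}\}+N(\ell)^2 .
$$

*Proof.* We may assume $N(\ell)<\infty$. Fix $j$, and let $\theta_k=\langle g_k-g_{\mathcal H},\phi_j\rangle$ and $a=1-\gamma\mu_j\in[0,1)$.

By (1), $\theta_k=\theta_{k-1}+\gamma\mu_j\ell_k\phi_j(x_k)$. By (2), the conditional mean of $\ell_k\phi_j(x_k)$ given the past is $-\theta_{k-1}$. Thus
$$
\theta_k=a\,\theta_{k-1}+\gamma\mu_jz_k,\qquad\theta_0=-\nu_j, \tag{5}
$$
where the $z_k=\ell_k\phi_j(x_k)+\theta_{k-1}$ are martingale differences with $\mathbb Ez_k^2\le\mathbb E[\ell_k^2\phi_j(x_k)^2]$. Solving (5) and summing,
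$$
\sum_{k=0}^n\theta_k=-\nu_j\sum_{i=0}^na^i+\sum_{k=1}^n\Big(\gamma\mu_j\sum_{i=0}^{n-k}a^i\Big)z_k .
$$
A sum of $m$ powers $1+a+\dots+a^{m-1}$ is at most $\min\{m,1/(\gamma\mu_j)\}$. By orthogonality of the $z_k$,
$$
\mathbb E\langle\bar g_n-g_{\mathcal H},\phi_j\rangle^2\le\nu_j^2\min\{1,t_j^{-2}\}+\frac{\min\{1,t_j\}^2}{n^2}\sum_{k=1}^n\mathbb E[\ell_k^2\phi_j(x_k)^2].
$$
Summing over $j$ gives the result. ∎

### A.3. Proof of Theorem 2

It remains to bound $N(\ell)$. The recursion reads $g_k-g_{\mathcal H}=P_k(g_{k-1}-g_{\mathcal H})+\gamma\varepsilon_kK_{x_k}$, so
$$
g_k-g_{\mathcal H}=w_k-M_kg_{\mathcal H},\qquad w_k=\gamma\sum_{i=1}^k\varepsilon_iP_k\cdots P_{i+1}K_{x_i}.
$$
Let $J=\{j:\kappa d\,t_j^{-2}\le\min\{1,t_j^{-1}\}\}$. Split $g_{\mathcal H}=u+v$ with $u=\sum_{j\in J}\nu_j\phi_j$. Then $\ell=\ell^{(1)}+\ell^{(2)}+\ell^{(3)}$, where
$$
\ell_k^{(1)}=\varepsilon_k-w_{k-1}(x_k),\qquad\ell_k^{(2)}=(M_{k-1}u)(x_k),\qquad\ell_k^{(3)}=(M_{k-1}v)(x_k).
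$$
We use throughout that $w_{k-1}$ and $M_{k-1}$ are independent of $(x_k,y_k)$.

**Noise.** Fix $x$ and $k$. By self-adjointness,
$$
w_k(x)=\gamma\sum_{i=1}^k\varepsilon_if_i(x_i),\qquad f_i=P_{i+1}\cdots P_kK_x .
$$
Condition on the observations after time $i$. This fixes $f_i$ and all later terms of the sum. By (2) and (A2), $\varepsilon_if_i(x_i)$ then has mean zero and second moment at most $\sigma^2\|f_i\|^2$. The terms are therefore centered and uncorrelated. Since $f_i$ has the law of $M_{k-i}K_x$, Lemma 1 gives
$$
\mathbb Ew_k(x)=0,\qquad\mathbb Ew_k(x)^2\le\gamma^2\sigma^2\sum_{i=1}^k\mathbb E\|f_i\|^2\le b\gamma\sigma^2K(x,x). \tag{6}
$$
Conditioning on $(x_k,y_k)$ and using (3), we get $\mathbb E[(\ell_k^{(1)})^2F(x_k)]\le(1+b\kappa)\sigma^2d$. As $1+b\kappa=2b$,
$$
N(\ell^{(1)})^2\le2b\,\frac{\sigma^2d}{n}. \tag{7}
$$

**Smooth part.** Write $u=\Sigma h$ with $h=\sum_{j\in J}\nu_j\mu_j^{-1}\phi_j$. For fixed $x$,
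$$(M_ku)(x)=\langle\Sigma h,M_k^*K_x\rangle_{\mathcal H}=\langle h,M_k^*K_x\rangle.$$
Since $M_k^*$ has the law of $M_k$, the Cauchy–Schwarz inequality and Lemma 1 give
$$\sum_{k<n}\mathbb E(M_ku)(x)^2\le\frac b\gamma\|h\|^2K(x,x).$$
Integrating against $F$ and using (3),
$$
N(\ell^{(2)})^2\le\frac{b\,\|h\|^2R^2d}{\gamma n^2}=b\sum_{j\in J}\nu_j^2\,\kappa d\,t_j^{-2}. \tag{8}
$$

**Rough part.** The last inequality of (3), together with (A2), gives $\mathbb E[(\ell_k^{(3)})^2F(x_k)]\le\kappa n\,\mathbb E\|M_{k-1}v\|^2$. Apply Lemma 1, with $\|\phi_j\|_{\mathcal H}^2=1/\mu_j$ and $1-(1-\gamma\mu_j)^{2n}\le\min\{1,2t_j\}$:
$$
N(\ell^{(3)})^2\le\frac{\kappa b}{\gamma n}\sum_{j\notin J}\frac{\nu_j^2}{\mu_j}\min\{1,2t_j\}\le2\kappa b\sum_{j\notin J}\nu_j^2\min\{1,t_j^{-1}\}. \tag{9}
$$

**Conclusion.** The bounds (7)–(9) have the form $N(\ell^{(i)})^2\le c_iB_i$, with $(c_1,c_2,c_3)=(2b,b,2\kappa b)$. These constants sum to $C$. The triangle and Cauchy–Schwarz inequalities, and the choice of $J$, give
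$$
N(\ell)^2\le C(B_1+B_2+B_3)=C\Big(\frac{\sigma^2d}n+\sum_j\nu_j^2\min\{1,t_j^{-1},\kappa d\,t_j^{-2}\}\Big).
$$
Lemma 2 completes the proof. ∎

### A.4. Proof of Theorem 1

Let $D=(s^2\gamma n)^{1/\alpha}$, so that $q=(\kappa D)^{2r-1}$ for $r\ge1/2$. By (A3), $\min\{1,t_j\}\le\min\{1,D/j\}$. Hence
$$
d\le\int_0^\infty\min\{1,D/x\}^2\,dx=2D .
$$
Since $C\le2$, the noise term of Theorem 2 is at most $4\sigma^2D/n$. With $t=t_j$, the coefficient of $\nu_j^2$ is at most
$$
\psi=\min\{1,t^{-2}\}+2\min\{1,t^{-1},2\kappa Dt^{-2}\}.
$$
We bound each minimum by a weighted geometric mean of its entries.

- If $r<1/2$, then $\psi\le3t^{-2r}$.
- If $1/2\le r\le1$, then $\psi\le t^{-2r}+2(t^{-1})^{2-2r}(2\kappa Dt^{-2})^{2r-1}\le(1+4q)t^{-2r}$.
- If $r>1$, then $\gamma\mu_j\le\kappa\le 1/4$ gives
$$\psi\le(1+4\kappa D)t^{-2}\le\frac{1+4\kappa^{2r-1}D}{(\gamma\mu_j)^{2r}n^{2}}.$$
Here $\kappa^{2r-1}D$ is at most $q$ if $D\ge1$, and at most $1/4$ otherwise.

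In all cases $\psi\le(3+4q)(\gamma\mu_j)^{-2r}n^{-2\min\{r,1\}}$. Multiply by $\nu_j^2$ and sum over $j$. ∎

## Appendix B. Proofs (online setting)

### B.1. Proof of Proposition 3

We use the reduction of Section A.1, with $P_k=I-\gamma_kK_{x_k}\otimes K_{x_k}$ and with $F$ defined from $\gamma=\gamma_n$.

Inequality (4) gives $\mathbb E\|P_kf\|_{\mathcal H}^2\le\|f\|_{\mathcal H}^2-\gamma_k\|f\|^2$, which telescopes in either direction of time. Recursion (5) becomes
$$\theta_k=(1-\gamma_k\mu_j)\theta_{k-1}+\gamma_k\mu_jz_k,\qquad 0\le1-\gamma_k\mu_j\le1-\gamma_n\mu_j.$$
So Lemma 2 holds with $N(Z)^2=(n\gamma_n)^{-2}\sum_k\gamma_k^2\,\mathbb E[Z_k^2F(x_k)]$.

As in (6), $\mathbb Ew_k(x)^2\le\sigma^2\sum_i\gamma_i^2\mathbb E\|f_i\|^2\le\gamma_1\sigma^2K(x,x)$. Hence $N(\ell^{(1)})^2\le2\sigma^2d\,\omega$.

Let $\ell'_k=(M_{k-1}g_{\mathcal H})(x_k)$ be the rest of $\ell_k$. We bound it in two ways. First, as in (9), using $\gamma_k^2R^2\le\gamma_k$,
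$$
N(\ell')^2\le\frac1{n\gamma_n}\sum_k\gamma_k\mathbb E\|M_{k-1}g_{\mathcal H}\|^2\le\sum_j\frac{\nu_j^2}{t_j}\min\{1,2\beta t_j\}\le2\beta\sum_j\nu_j^2\min\{1,t_j^{-1}\}.
$$
Second, $\mathbb E(M_kg_{\mathcal H})(x)^2\le K(x,x)\|g_{\mathcal H}\|_{\mathcal H}^2$, so (3) gives
$$N(\ell')^2\le R^2\|T^{-1/2}g_{\mathcal H}\|^2d\,\omega.$$

Use the first bound if $r\le1/2$ and the second otherwise. Combine it with the noise bound by the Cauchy–Schwarz inequality as in Section A.3, where the constants now sum to $4$ and $3$ respectively. The proposition follows from $\beta\ge1$, $\min\{1,t^{-2}\}\le t^{-2r}$ and, for $r\le1/2$, $\min\{1,t^{-1}\}\le t^{-2r}$. ∎

### B.2. A noiseless example

Let $X$ be a sequence of independent uniform signs, and let $\phi_j$ be the $j$-th coordinate. Take $K(x,x')=\sum_jj^{-\alpha}\phi_j(x)\phi_j(x')$ with $\alpha>1$, and $Y=\phi_1(X)$. Then $\varepsilon=0$, and (A4) holds with $r=1$.

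For $j\ge2$ we have $z_1=\phi_1(x_1)\phi_j(x_1)$, so $\mathbb Ez_1^2=1$. The coefficient of $z_1$ in $\sum_k\theta_k$ is
$$\gamma_1\mu_j\sum_{k=1}^n\prod_{i=2}^k(1-\gamma_i\mu_j).$$
It is at least $\gamma_1\mu_jn/2$ whenever $\beta t_j\le1/2$. By orthogonality of the $z_k$,
$$
\mathbb E\|\bar g_n-g_{\mathcal H}\|^2\ge\frac{\gamma_1^2}{16}\sum_{j\ge2:\ \beta t_j\le1/2}\mu_j^2 .
$$
For $\gamma_k=\gamma_0k^{-\zeta}$ with fixed $\gamma_0$ and $0\le\zeta<1$, the right side has order $(n\gamma_n)^{-2+1/\alpha}$. This exceeds $(n\gamma_n)^{-2}$ by an unbounded factor. So at $r=1$ the factor $q$ cannot be removed from Theorem 1, and the online bound cannot hold with $\tau^2$ proportional to $\sigma^2$.
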